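\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{{p^*}}
\newcommand{\pz}{{p^\#}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}

\begin{document}

\title[Sobolev minimizers with prescribed trace norm]{Existence and nonexistence of minimizers for the Sobolev inequality with prescribed trace norm on domains of class $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a bounded $C^1$ domain in $\R^n$, and let $1<p<n$ and $T>0$. Maggi, Neumayer and Tomasetti asked when $\|\nabla u\|_p$ has a minimizer among functions with critical Lebesgue norm $1$ and critical trace norm $T$. We show that Hölder continuity of the normal is enough, but continuity is not. If $\partial\Om$ is of class $C^{1,\alpha}$ for some $\alpha>0$, then a minimizer exists for every $T$. On the other hand, for every compact set of values of $T$ there is a star-shaped $C^1$ domain on which none of them admits a minimizer.
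\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded domain in $\R^n$ with $C^1$ boundary, where $n\ge2$, and let $1<p<n$. The critical exponents for the Sobolev and trace embeddings of $W^{1,p}(\Om)$ are $\ps=\frac{np}{n-p}$ and $\pz=\frac{(n-1)p}{n-p}$. For $T>0$ we study the problem
\[
\Phi_\Om(T):=\inf\left\{\|\nabla u\|_{L^p(\Om)}:\ \|u\|_{L^\ps(\Om)}=1,\ \|u\|_{L^\pz(\partial\Om)}=T\right\}.
\]
The function $\Phi_\Om$ is called the \emph{best Sobolev inequality} on $\Om$. Maggi, Neumayer and Tomasetti \cite[Question 1]{MNT} ask, in this setting, when the infimum is attained. They show that it is always attained by a function together with at most one bubble on the boundary. They rule out the bubble when $\partial\Om$ is of class $C^2$ and $n>2p$. Can the bubble actually occur?

The answer depends on two competing effects. As is known from Adimurthi and Mancini \cite{AM} and X.J.~Wang \cite{W}, a bubble lowers its energy by sitting where the boundary is convex. But a bubble that carries little trace is penalized by any excess of boundary area. The gain is linear in the deviation of the boundary from a plane at the scale of the bubble. The loss is quadratic, but it collects contributions from all smaller scales. When the normal is Hölder continuous, the gain must win somewhere. When the normal is merely continuous, the excess area can be spread over so many scales that the loss wins everywhere.

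We prove the following.

\begin{main}
Let $n\ge2$ and $1<p<n$.
\begin{enumerate}
\item[(i)] If $\Om$ is a bounded domain of class $C^{1,\alpha}$ for some $\alpha>0$, then $\Phi_\Om(T)$ is attained for every $T>0$.
\item[(ii)] For every compact set $I\subset(0,\infty)$ there is a bounded star-shaped domain $\Om$ of class $C^1$ such that $\Phi_\Om(T)$ is not attained for any $T\in I$.
\end{enumerate}
\end{main}

Part (ii) shows that the bubble in the theorem of \cite{MNT} cannot be removed, whatever the values of $n$, $p$ and $T$. We know of no earlier example of this kind. Part (i) shows that the example is optimal in the Hölder scale.

Our work builds on \cite{MNT} and on the solution of the problem in a half-space, due to Carlen and Loss \cite{CL} for $p=2$ and to Maggi and Neumayer \cite{MN} for all $p$. We also use an inequality of Maggi and Villani \cite{MV}. In the proof of (i), the fractional mean curvature of Caffarelli, Roquejoffre and Savin \cite{CRS} takes the place of the classical one. The domain in (ii) is built by successive corrugations, in the manner of Nash \cite{N} and Kuiper \cite{Ku}. Their profiles are variants of Riesz products and of Kahane's construction \cite{K}. The fact that fine corrugations multiply a boundary energy by an area factor is familiar from the theory of wetting; see \cite{AD}.

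Section~2 fixes the notation and states the results that we quote. Section~3 proves (i) and Section~4 proves (ii). Section~5 describes what replaces the minimizers on the domain of (ii). Appendix~A treats an auxiliary problem in the half-space, and Appendix~B constructs the corrugations.

\section{The setting and the precise statement}

We write $p'=\frac p{p-1}$, $\jb y=(1+|y|^2)^{1/2}$, $u\wedge M=\min\{u,M\}$ and $H=\{y\in\R^n:y_n>0\}$. The best constant in $S\|u\|_\ps\le\|\nabla u\|_p$ on $\R^n$ is denoted by $S$. We set
\[
E_\Om(u)=\int_\Om|\nabla u|^p,\qquad V_\Om(u)=\int_\Om|u|^\ps,\qquad A_\Om(u)=\int_{\partial\Om}|u|^\pz,
\]
and drop the subscript when the domain is clear. For $v,a>0$ let
\[
\Pi(v,a)=\inf\{E_H(u):V_H(u)=v,\ A_H(u)=a\},
\]
and let $\Pi(0,0)=0$. We quote three results.

\smallskip
\noindent{\bf (A)} (\cite{MN}) For $v,a>0$, the infimum $\Pi(v,a)$ is attained by a positive multiple of
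\begin{equation}\label{U}
U(y)=\big(\kappa+|y-te_n|^{p'}\big)^{-\frac{n-p}p},
\end{equation}
where either $\kappa=1$ and $t\in\R$, or $\kappa=0$ and $t=-1$, or $\kappa=-1$ and $t<-1$. Moreover, let $U^t$ be the function \eqref{U} with $\kappa=1$, multiplied by the positive constant that makes $V_H(U^t)=1$. Put $Y_t^{p'}=\int_H(U^t)^\ps|y-te_n|^{p'}$. Then
\begin{equation}\label{transport}
\pz Y_t\,E_H(u)^{1/p}+tA_H(u)\ge n\int_H(U^t)^\pz\qquad\text{if }V_H(u)=1,
\end{equation}
with equality for $u=U^t$.

\smallskip
\noindent{\bf (B)} (\cite[Theorem 1.1(i)]{MNT}) If $\Om$ is bounded and of class $C^1$, then
\[
\Phi_\Om(T)^p=\min\{E_\Om(u)+\Pi(v,a)\}.
\]
The minimum is taken over the triples $(u,v,a)$ such that $u\in W^{1,p}(\Om)$, $V_\Om(u)+v=1$, $A_\Om(u)+a=T^\pz$, and either $v=a=0$ or $v,a>0$. A minimizing triple is called a \emph{generalized minimizer}.

\smallskip
\noindent{\bf (C)} (\cite{MV}) On the unit ball $B$,
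\[
\|u\|_{L^\ps(B)}\le S^{-1}\|\nabla u\|_{L^p(B)}+C(n,p)\|u\|_{L^\pz(\partial B)}.
\]

The infimum $\Phi_\Om(T)$ is attained exactly when some generalized minimizer has $v=0$. So the theorem of the Introduction follows from

\begin{theorem}\label{thm}
Let $n\ge2$ and $1<p<n$.
\begin{enumerate}
\item[(i)] If $\Om$ is a bounded $C^{1,\alpha}$ domain, $\alpha>0$ and $T>0$, then every generalized minimizer has $v=0$.
\item[(ii)] For every compact $I\subset(0,\infty)$ there are a bounded star-shaped $C^1$ domain and a number $c<1$ such that, for all $T\in I$, every generalized minimizer has $v\ge1-c$.
\end{enumerate}
\end{theorem}

\section{Existence of minimizers}

In this section we prove (i) of Theorem~\ref{thm}. Suppose that some generalized minimizer has $v>0$. By (A), (B) and homogeneity, there are $0\le u\in W^{1,p}(\Om)$ and a function $U$ of the form \eqref{U} such that
\begin{equation}\label{min}
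\begin{gathered}
E_\Om(w)\ge E_\Om(u)+E_H(U)\quad\text{whenever}\\
V_\Om(w)=V_\Om(u)+V_H(U)\quad\text{and}\quad A_\Om(w)=A_\Om(u)+A_H(U).
\end{gathered}
\end{equation}
We first deduce an upper bound for an averaged curvature of $\partial\Om$. We then show that this bound improves the regularity of $\partial\Om$ in the mean, and that it fails near an outermost point of $\Om$.

\subsection*{The Lagrangian}
Put $\gamma=\frac{n-p}{p-1}$, so that $(n-1)p'=n+\gamma$. We have
\[
|\nabla U|^{p-2}\nabla U=-\gamma^{p-1}U^{\pz-1}(y-te_n).
\]
Hence $U$ is a critical point of $L_H$, where
\[
L=E-\lambda V-\mu A,\qquad\lambda=(p-1)\gamma^p\kappa,\qquad\mu=-\tfrac{p-1}{n-1}\gamma^pt.
\]
With $r=|y-te_n|$, define
\begin{align*}
k&=|\nabla U|^p-\lambda U^\ps+\mu\,\partial_n(U^\pz)\\
&=\gamma^p(\kappa+r^{p'})^{-n}\big[r^{p'}-(p-1)\kappa+pt\,r^{p'-2}(y_n-t)\big],
\end{align*}
and let $k_0(\varrho)=k(\varrho e_1)$. Differentiation gives the identity
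\begin{equation}\label{div}
k_0(\varrho)=-\tfrac{p-1}{n-1}\gamma^p\,\varrho^{2-n}\frac d{d\varrho}\big(\varrho^{n-1}U(\varrho e_1)^\pz\big).
\end{equation}
In particular, $\int_{\R^{n-1}}k_0(|z|)\,dz=0$. Note also that $k(y)>0$ for large $|y|$.

If $\eta>0$ is small, then $U$ has no singularity in $\{y_n\ge-2\eta|y|\}$. In this set, with $C$ independent of $\eta$,
\begin{equation}\label{decay}
U^\pz+|k|\le C\jb y^{-n-\gamma},\qquad U^\ps+|\nabla(U^\pz)|\le C\jb y^{-n-\gamma-1}.
\end{equation}
Furthermore, $|\varrho k_0'(\varrho)|\le C\jb\varrho^{-n-\gamma}$ and
\begin{equation}\label{radial}
|k(y)-k_0(|y|)|\le C|y_n|\jb y^{-n-\gamma-2}\qquad\text{if }|y_n|\le2\eta|y|.
\end{equation}
Indeed, $k$ is radial when $t=0$. When $t\ne0$, we differentiate in $y_n$ with $|y|$ fixed, using $\partial r/\partial y_n=-t/r$ and $r\ge\jb y/C$.

\subsection*{The boundary near an outermost point}
Choose coordinates so that $0\in\partial\Om$ and $\Om$ lies in a ball contained in $H$. Near $0$, the domain is the epigraph of a $C^{1,\alpha}$ function $\rho_0$ with $\nabla\rho_0(0)=0$. Fix a small $\eta$, to be specified in Lemma~\ref{improve}, and then a small $\delta>0$.

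Compose $\rho_0$ with a smooth function that has slope in $[0,1]$, is the identity on $[0,3\delta]$ and is constant on $[4\delta,\infty)$. Extend the result by that constant. We obtain a bounded $\rho\in C^{1,\alpha}(\R^{n-1})$ with $|\nabla\rho|\le\eta$. Its epigraph $\Om'$ contains $\Om$ and coincides with $\Om$ below height $3\delta$. Let $Q=\{\rho<2\delta\}$.

Set $s_*=\min\{1,\gamma\}$ and $s_1=\frac32s_*$. We may assume that $\alpha<s_*/2$. For $x,z\in\R^{n-1}$ and $\eps>0$, write
\[
d(z)=\frac{\rho(x+\eps z)-\rho(x)}\eps,\qquad D(z)=|d(z)-\nabla\rho(x)\cdot z|.
\]
The gain and the loss described in the Introduction are measured by
\begin{align*}
W(x,\eps)&=\int_{\R^{n-1}}\int_{\nabla\rho(x)\cdot z}^{d(z)}k_0(|(z,h)|)\,dh\,dz,\\
X(x,\eps)&=\int_0^1\int_{\R^{n-1}}\frac{|\nabla\rho(x+\eps\vartheta z)-\nabla\rho(x)|^2}{\jb z^{n-1+s_1}}\,dz\,d\vartheta.
\end{align*}
Since $s_1<2\gamma$ and $s_1<\gamma+1$,
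\begin{equation}\label{X}
\Big(\int\frac{D\,dz}{\jb z^{n+\gamma}}\Big)^2+\int\frac{D^2\,dz}{\jb z^{n+\gamma+2}}
+\int\frac{|\nabla\rho(x+\eps z)-\nabla\rho(x)|^2}{\jb z^{n+\gamma}}\,dz\le CX,
\end{equation}
with $C=C(n,p)$. For the first two terms, use the Cauchy--Schwarz inequality and $D\le|z|\int_0^1|\nabla\rho(x+\eps\vartheta z)-\nabla\rho(x)|\,d\vartheta$. For the third, replace $z$ by $\vartheta z$ and average over $\vartheta\in[\frac12,1]$. The Hölder continuity of $\nabla\rho$ now gives
\begin{equation}\label{holder}
W^2\le CX\le C\min\{\eps,1\}^{2\alpha}.
\end{equation}

\begin{lemma}\label{nogain}
For all small $\eps$ and all $x\in Q$,
\[
W(x,\eps)\le C\big(X(x,\eps)+\eps^{\gamma+1}\big).
\]
\end{lemma}

\begin{proof}
All estimates below are uniform in $x\in Q$. Put $R=X+\eps^{\gamma+1}$. Move $(x,\rho(x))$ to the origin, rotate the tangent half-space onto $H$, and dilate by $1/\eps$. Let $O\subset O'$ be the images of $\Om\subset\Om'$. They coincide in $B_{\delta/\eps}$. Let $\tilde u$ be the corresponding rescaling of $u$ that preserves $E$, $V$ and $A$.

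Before the rotation, the points of $O'\triangle H$ are those $(z,h)$ with $h$ between $\nabla\rho(x)\cdot z$ and $d(z)$. At these points $|y_n|\le D(z)\le2\eta|y|$. The outer normal $\nu$ of $O$ satisfies $1+\nu_n=\frac12|\nu+e_n|^2$. So \eqref{X} yields
\begin{equation}\label{err}
\int_{O'\triangle H}\frac{dy}{\jb y^{n+\gamma}}\le C\sqrt R,\qquad
\int_{O'\setminus O}\frac{dy}{\jb y^{n+\gamma+1}}+\int_{\partial O}\frac{1+\nu_n}{\jb y^{n+\gamma}}\le CR.
\end{equation}
We shall also use that, for $w\ge0$,
\begin{equation}\label{trace}
A_O(w)=\int_{\partial O}w^\pz(1+\nu_n)-\int_O\partial_n(w^\pz).
\end{equation}

\emph{The competitor.} Take nonnegative $\varphi_1\in C_c^\infty(H)$ and $\varphi_2\in C_c^\infty(\R^n)$, with $\varphi_1\not\equiv0$ and $\varphi_2|_{\partial H}\not\equiv0$. We choose them supported where $U$ is smooth and $\nabla U\neq0$. For $\tau$ in a small fixed disc of $\R^2$, let
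\[
U_\tau=U+\tau_1\varphi_1+\tau_2\varphi_2,\qquad q=\min\{\tilde u,U_\tau\},\qquad Z=V_O(q)+A_O(q).
\]
Using $q\le\tilde u$ in a large ball and $q\le U$ outside it, we see that $Z\to0$ as $\eps\to0$, uniformly in $\tau$.

The map $P(\tau)=(V_H(U_\tau),A_H(U_\tau))$ has an invertible derivative at $0$. By \eqref{decay}, \eqref{err} and \eqref{trace}, the continuous map
\[
P_\eps(\tau)=\big(V_O(U_\tau)-V_O(q),\ A_O(U_\tau)-A_O(q)\big)
\]
satisfies $|P_\eps-P|\le C(\sqrt R+Z)$. By Brouwer's theorem, for small $\eps$ there is a $\tau$ with
\[
P_\eps(\tau)=P(0),\qquad|\tau|\le C(\sqrt R+Z).
\]

For each of $G=E_O,V_O,A_O$ we have
\[
G(\max\{\tilde u,U_\tau\})=G(\tilde u)+G(U_\tau)-G(q).
\]
Thus $\max\{\tilde u,U_\tau\}$, scaled back to $\Om$, is admissible in \eqref{min}. It follows that $L_O(U_\tau)-L_O(q)\ge L_H(U)$.

The function $\tau\mapsto L_O(U_\tau)$ has bounded second derivatives. Its gradient at $0$ has size at most $C\sqrt R$, by \eqref{err}, \eqref{trace} and the criticality of $U$ for $L_H$. Therefore
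\begin{equation}\label{lag}
L_H(U)-L_O(U)\le CR+CZ-E_O(q).
\end{equation}

\emph{The overlap.} In the original variables, $q\le C\eps^{\gamma/p}$ on a fixed ball compactly contained in $\Om$. The Poincaré, Sobolev and trace inequalities on $\Om$ give
\[
Z^{p/\pz}\le C\big(E_O(q)+\eps^\gamma\big).
\]
If $E_O(q)\ge\eps^\gamma$, then $Z=o(1)E_O(q)$. Otherwise $Z\le C\eps^{\gamma\pz/p}=C\eps^{\gamma+1}$. In both cases the right side of \eqref{lag} is at most $CR$.

\emph{The gain.} We have $k>0$ on $O'\setminus O$ for small $\eps$. By \eqref{trace} and \eqref{err}, and then by \eqref{radial} and \eqref{X},
\[
L_H(U)-L_O(U)\ge\int_Hk-\int_{O'}k-CR\ge W-CR.\qedhere
\]
\end{proof}

By oddness in $z$, the lower limit $\nabla\rho(x)\cdot z$ in the definition of $W$ may be replaced by $0$. Let $g$ be Lipschitz with compact support. Exchanging $x$ and $x'=x+\eps z$, we find
\begin{equation}\label{sym}
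\int gW\,dx=\frac1{2\eps^n}\iint\big(g(x)-g(x')\big)\int_0^{\rho(x')-\rho(x)}k_0\Big(\frac{|(x'-x,h)|}\eps\Big)dh\,dx\,dx'.
\end{equation}
Since $\|g-g(\cdot+\eps z)\|_1\le C|\eps z|^s$ for $0<s\le1$, this implies
\begin{equation}\label{mean}
\Big|\int gW\,dx\Big|\le C_{s,g}\,\eps^s\qquad\text{for }0<s<s_*.
\end{equation}
So $W$ has small mean. This turns the one-sided bound of Lemma~\ref{nogain} into a two-sided one.

\begin{lemma}\label{improve}
Let $s_2=s_*+\alpha/2$ and $\zeta\in C_c^\infty(Q)$. If $\eta$ is small enough, depending only on $n$, $p$, $\alpha$ and $U$, then
\[
\int_0^\infty\!\!\int\zeta^2X\,dx\,\frac{d\eps}{\eps^{1+s_2}}<\infty.
\]
\end{lemma}

\begin{proof}
For $\eps_0>0$ let $m(\eps)=\eps^{-\alpha}(\eps+\eps_0)^{\alpha-s_2}$, and write
\[
[G]=\int_0^\infty\!\!\int G(x,\eps)\,dx\;m(\eps)\frac{d\eps}\eps.
\]
By \eqref{holder}, $[\zeta^2X]$ is finite. We will bound it independently of $\eps_0$. Note that $m\le\eps^{-s_2}$, that $m(l\eps)/m(\eps)$ lies between $l^{-\alpha}$ and $l^{-s_2}$, and that $s_2<s_1<2$.

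For $\phi$ in place of $\rho$, denote $X$ by $X_\phi$, and set
\begin{align*}
K_\phi(x,\eps)&=\int_0^1\!\!\int k_0(|z|)\,z\cdot\big(\nabla\phi(x+\eps\vartheta z)-\nabla\phi(x)\big)\,dz\,d\vartheta\\
&=\frac1\eps\int k_0(|z|)\phi(x+\eps z)\,dz.
\end{align*}
For $\phi\in H^1(\R^{n-1})$, Plancherel's theorem gives
\begin{equation}\label{plancherel}
[X_\phi]\le C\int|\xi|^2m(1/|\xi|)\,|\hat\phi(\xi)|^2\,d\xi\le C_1[K_\phi^2].
\end{equation}
The first inequality follows from
\[
\int_0^\infty\min\{\eps|z||\xi|,1\}^2m(\eps)\frac{d\eps}\eps\le C\big(|z|^\alpha+|z|^{s_2}\big)m(1/|\xi|).
\]
The second holds because the Fourier transform of $k_0(|z|)$ is radial, continuous and not identically zero. It is therefore bounded away from zero on some annulus. The constant $C_1$ does not depend on $\eps_0$, $\eta$ or $\delta$.

We apply \eqref{plancherel} to $\phi=\zeta\rho$. For $h\in\R^{n-1}$, the function
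\[
x\mapsto\nabla\phi(x+h)-\nabla\phi(x)-\zeta(x)\big(\nabla\rho(x+h)-\nabla\rho(x)\big)
\]
has $L^2$ norm at most $C\min\{|h|,1\}$. Hence
\[
\int\zeta^2X\le2\int X_\phi+C\min\{\eps,1\}^{s_1},\qquad
\int(K_\phi-\zeta K_\rho)^2\le C\min\{\eps,1\}^{s_1}.
\]
Next, $K_\rho$ is obtained from $W$ by replacing $k_0(|(z,h)|)$ with $k_0(|z|)$, and $|h|\le\eta|z|$ in that integral. So \eqref{X} gives $|W-K_\rho|\le C\eta\sqrt X$, with $C$ independent of $\eta$ and $\delta$. Altogether,
\begin{equation}\label{absorb}
[\zeta^2X]\le C_2[\zeta^2W^2]+C_2\eta^2[\zeta^2X]+C,
\end{equation}
where $C_2$ depends only on $n$, $p$, $\alpha$ and $U$. We require $C_2\eta^2\le\frac14$.

Let $s=s_*-\alpha/4$ and write $|W|=2W_+-W$. For small $\eps$, inequality \eqref{holder}, Lemma~\ref{nogain} and \eqref{mean} give
\[
\int\zeta^2W^2\le C\eps^\alpha\int\zeta^2|W|\le C\eps^\alpha\int\zeta^2X+C\eps^{s+\alpha}.
\]
We use this on an interval $(0,\eps_1)$ where $C_2C\eps^\alpha\le\frac14$, and we use the boundedness of $W$ for $\eps\ge\eps_1$. Since $s+\alpha>s_2$, inequality \eqref{absorb} becomes $[\zeta^2X]\le\frac12[\zeta^2X]+C$. Now let $\eps_0\to0$.
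\end{proof}

\begin{proof}[Proof of (i) of Theorem~\ref{thm}]
Take $g=(\delta-\rho)_+$, which has compact support in $Q$. For $s_*/2\le s<s_*$ put
\[
N(s)=\int_0^\infty\!\!\int gW\,dx\,\frac{d\eps}{\eps^{1+s}}.
\]
By Lemmas~\ref{nogain} and~\ref{improve} and the boundedness of $W$, the number $N(s)$ is bounded above uniformly in $s$.

On the other hand, we may insert \eqref{sym} and integrate first in $\eps$. The multiple integral converges absolutely, because $s<\min\{1,\gamma\}$. We get
\[
N(s)=\frac{c(s)}2\iint\big(g(x)-g(x')\big)\int_0^{\rho(x')-\rho(x)}\frac{dh}{|(x'-x,h)|^{n+s}}\,dx\,dx'.
\]
Here, by \eqref{div},
\begin{align*}
c(s)&=\int_0^\infty k_0(\varrho)\varrho^{n+s-1}d\varrho\\
&=\tfrac{p-1}{n-1}\gamma^p(1+s)\int_0^\infty U(\varrho e_1)^\pz\varrho^{n+s-1}d\varrho\ \ge\ \frac1{C(\gamma-s)}.
\end{align*}

The integrand of the double integral is nonnegative, since $g$ is a nonincreasing function of $\rho$. Choose a small ball $B'\subset\{\rho<\delta\}$ on which $\nabla\rho$ is close to a nonzero vector. Then the double integral is at least
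\[
\frac1C\iint_{B'\times B'}\frac{|\rho(x')-\rho(x)|^2}{|x'-x|^{n+s}}\,dx\,dx'\ge\frac1{C(1-s)}.
\]
Thus $N(s)\to+\infty$ as $s\nearrow s_*$, a contradiction.
\end{proof}

\section{Nonexistence of minimizers}

In this section we prove (ii) of Theorem~\ref{thm}. We start from a ball whose boundary area is counted with a large weight $\theta$, while a bubble is allowed to use weight $1$. In that problem a bubble must form. We then trade the weight for corrugations of the boundary, in infinitely many steps, and show that the bubble survives. All competitors in this section are nonnegative.

For $v,a\ge0$ define
\[
\Psi(v,a)=\inf\{E_H(u):V_H(u)=v,\ A_H(u)\le a\},\qquad\psi(a)=\Psi(1,a),
\]
and set $\Psi=+\infty$ if an argument is negative. Clearly $\Psi$ is nonincreasing in $a$, $\Psi(0,a)=0$, and $\Psi(v,a)=v^{p/\ps}\psi(av^{-\frac{n-1}n})$ for $v>0$. Let $a_0=A_H(U^0)$. The next lemma is derived from \eqref{transport} in Appendix~A.

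\begin{lemma}\label{half}
\begin{enumerate}
\item[(a)] The function $\psi$ is continuous and positive. It is strictly decreasing on $[0,a_0]$ and constant on $[a_0,\infty)$. Also $\psi(0)=S^p$, and $(\psi(0)-\psi(a))/a\to\infty$ as $a\to0$.
\item[(b)] If $0<a\le a_0v^{\frac{n-1}n}$, then $\Psi(v,a)=\Pi(v,a)$.
\item[(c)] For each $a>0$ there is a $b\ge0$ such that, with $\Lambda=\psi(a)+ba$,
\[
E_H(u)+bA_H(u)\ge\Lambda V_H(u)^{\frac{n-1}n}\ge\Lambda V_H(u)\qquad\text{if }V_H(u)\le1.
\]
\item[(d)] For nonnegative arguments, $\Psi(v+v',a+a')\le\Psi(v,a)+\Psi(v',a')$. The inequality is strict if $v,v'>0$.
\end{enumerate}
\end{lemma}

\subsection*{Concentration on flat domains}
We say that $\Om$ is \emph{$(\eta,r_0)$-flat}, in the sense of Reifenberg, if for all $x\in\partial\Om$ and $0<r\le r_0$ there is a unit vector $e$ with
\[
\{y\in B_r(x):(y-x)\cdot e>\eta r\}\subset\Om\cap B_r(x)\subset\{y:(y-x)\cdot e>-\eta r\}.
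\]
The following inequality is of the type proved by Cherrier \cite{Ch} for a fixed domain. What matters here is that its constants do not depend on the oscillation of the normal.

\begin{lemma}\label{flat}
Let $b$ and $\Lambda$ be as in Lemma~\ref{half}(c), and let $\zeta>0$. There is an $\eta>0$ with the following property. For every $r_0>0$ there is an $M$ such that, on each bounded $(\eta,r_0)$-flat $C^1$ domain $\Om$,
\[
\Lambda V(w)\le E(w)+bA(w)+\zeta\big(E(w)+A(w)+V(w)\big)+M\int_\Om w
\]
for all $0\le w\in W^{1,p}(\Om)$ with $V(w)\le1$.
\end{lemma}

\begin{proof}
We take $\eta\le\frac14$. By density we may assume that $w$ is Lipschitz.

\emph{A bounded function with small support.} Let $\varphi$ be Lipschitz on $\bar\Om$, with $0\le\varphi\le l$ and $V(\varphi)\le1$. Suppose that its support has diameter at most $r/4$, where $r\le r_0$. Put $\omega=2\eta r\,l^{\ps/n}$. We claim that, if $\omega\le1/(2\pz)$, then
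\begin{equation}\label{piece}
\Lambda V(\varphi)\le E(\varphi)+bA(\varphi)+C\omega^{1/p'}\big(E(\varphi)+A(\varphi)\big),
\end{equation}
with $C=C(n,p,b,\Lambda)$.

If the support does not meet $\partial\Om$, this follows from Lemma~\ref{half}(c). Otherwise we may suppose that it contains $0\in\partial\Om$, and that $e=e_n$ in the definition of flatness for $B_r$. Let
\[
H'=\{y_n>\eta r\},\qquad\Sigma=(\Om\cap B_r)\setminus H',\qquad G=\int_\Sigma|\nabla(\varphi^\pz)|.
\]
By Hölder's inequality, $G\le\pz E(\varphi)^{1/p}V_\Sigma(\varphi)^{1/p'}$.

Start from a point $y=(y',y_n)$ of the support with $y_n\le\eta r$ and move in the direction $-e_n$. We reach $\partial\Om$ at a height of at least $-\eta r$. So $\varphi(y)^\pz$ is bounded by the sum of $\varphi^\pz$ over the points of $\partial\Om$ on the vertical line through $y$, plus the integral of $|\nabla(\varphi^\pz)|$ over the part of this line in $\Sigma$. By the area formula, the integral of this bound in $y'$ is at most $A(\varphi)+G$. Since $\ps-\pz=\ps/n$, we obtain
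\[
A_{H'}(\varphi)\le A(\varphi)+G,\qquad V_\Sigma(\varphi)\le\omega\big(A(\varphi)+G\big).
\]
It follows that $V_\Sigma(\varphi)\le C\omega(E(\varphi)+A(\varphi))$ and $G\le C\omega^{1/p'}(E(\varphi)+A(\varphi))$. Applying Lemma~\ref{half}(c) to $\varphi|_{H'}$, extended by zero, we get \eqref{piece}.

\emph{Decomposition of $w$ by height.} Fix integers $N\ge2$ and $i_0$. Let $l_k=N^{i+kN}$ for $k\ge0$. We choose $i\in\{i_0,\dots,i_0+N-1\}$ so that the set $\bigcup_k\{l_k<w\le Nl_k\}$ carries at most $1/N$ of $V(w)$. Put $w_k=(w\wedge l_{k+1}-l_k)_+$. Then
\[
\sum w_k\le w,\qquad\sum E(w_k)\le E(w),\qquad\sum A(w_k)\le A(w).
\]
On $\{Nl_k<w\le l_{k+1}\}$ we have $w_k\ge(1-\frac1N)w$. Therefore
\[
\sum V(w_k)\ge\big(1-\tfrac1N\big)^{\ps+1}V(w)-l_0^{\ps-1}\int_\Om w.
\]

\emph{Decomposition by position.} Take $\chi\in C_c^\infty((0,1)^n)$ with $0\le\chi\le1$ and $\int\chi^\ps\ge1-\frac1N$. For a large $D$, set
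\[
r_k=Dl_k^{-\ps/n},\qquad\varphi_{k,z}=\chi\Big(\frac{\cdot-z}{r_k}\Big)w_k.
\]
If $i_0$ is large, then $4\sqrt n\,r_k$ is at most the flatness radius for all $k$. The corresponding value $\omega=8\sqrt n\,\eta DN^{N\ps/n}$ does not depend on $k$ or $i_0$.

Apply \eqref{piece} to $\varphi_{k,z}$, integrate with respect to $r_k^{-n}dz$ over $\R^n$, and sum in $k$. The integrated volume is at least $(1-\frac1N)V(w_k)$, and the integrated trace is at most $A(w_k)$. For the energy,
\[
\int E(\varphi_{k,z})\frac{dz}{r_k^n}\le\big(1+\tfrac1N\big)E(w_k)+C_Nr_k^{-p}\int w_k^p.
\]
Since $l_k<w$ wherever $w_k>0$,
\[
\sum r_k^{-p}w_k^p=D^{-p}\sum l_k^{\ps-p}w_k^p\le D^{-p}w^\ps.
\]
The lemma follows by choosing $N$, $D$, $\eta$ and $i_0$, in this order.
\end{proof}

For $f\in C^1(\mathbb S^{n-1})$, let
\[
\Om_f=\{r\omega:\ \omega\in\mathbb S^{n-1},\ 0\le r<e^{f(\omega)}\}.
\]
The area element of $\partial\Om_f$ is $e^{(n-1)f}J(\nabla f)$, where $J(\xi)=\sqrt{1+|\xi|^2}$. Given $f_j,f\in C^1(\mathbb S^{n-1})$ and $\sigma\ge1$, we say that \emph{$f_j\to f$ with roughness $\sigma$} if:
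\begin{itemize}
\item $f_j\to f$ uniformly, with uniformly bounded gradients;
\item $J(\nabla f_j)\to\sigma J(\nabla f)$ weakly$^*$ in $L^\infty$;
\item for each $\eta>0$ there is an $r_0>0$ such that $\Om_{f_j}$ is $(\eta,r_0)$-flat for all large $j$.
\end{itemize}
A constant sequence converges with roughness $1$. From now on, $E$, $V$ and $A$ are computed on the domain where their argument is defined.

\begin{lemma}\label{lsc}
Suppose that $f_j\to f$ with roughness $\sigma$. Let $0\le u_j\in W^{1,p}(\Om_{f_j})$, with $E(u_j)+V(u_j)$ bounded. Then there are $0\le u\in W^{1,p}(\Om_f)$ and $v,a\ge0$ such that, along a subsequence,
\[
V(u_j)\to V(u)+v,\qquad A(u_j)\to\sigma A(u)+a,\qquad\lim E(u_j)\ge E(u)+\Psi(v,a).
\]
Moreover, $V(u_j\wedge M)\to V(u\wedge M)$ for every finite $M$.
\end{lemma}

\begin{proof}
The maps $x\mapsto e^{f_j(x/|x|)}x$ from $B$ to $\Om_{f_j}$ are uniformly bi-Lipschitz and converge uniformly. Along a subsequence, the pullbacks of $u_j$ converge weakly in $W^{1,p}(B)$ to the pullback of some $u\in W^{1,p}(\Om_f)$. They converge strongly in the subcritical Lebesgue spaces on $B$ and on $\partial B$. In particular, $V(u_j\wedge M)\to V(u\wedge M)$. Also $u_j\rightharpoonup u$ in $W^{1,p}_{\rm loc}(\Om_f)$, so that
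\begin{equation}\label{trunc}
\liminf E(u_j\wedge M)\ge E(u\wedge M).
\end{equation}
We may assume that $E(u_j)$, $V(u_j)$ and $A(u_j)$ converge. This defines $v$ and $a$.

The function $s^q-(s-M)_+^q$ grows like $s^{q-1}$. Taking $q=\ps$ and $q=\pz$, we find for fixed $M$ that
\[
V((u_j-M)_+)\to v+V((u-M)_+),\qquad A((u_j-M)_+)\to a+\sigma A((u-M)_+).
\]
So, if $M_j\to\infty$ slowly enough, the functions $w_j=(u_j-M_j)_+$ satisfy
\[
V(w_j)\to v,\qquad A(w_j)\to a,\qquad\int w_j\to0.
\]
In particular $v,a\ge0$. Since $E(u_j)=E(u_j\wedge M_j)+E(w_j)$, by \eqref{trunc} it is enough to show that $\liminf E(w_j)\ge\Psi(v,a)$.

This is clear if $v=0$. Otherwise take $\bar a>av^{-\frac{n-1}n}$, with its constants $b$ and $\Lambda=\psi(\bar a)+b\bar a$. Apply Lemma~\ref{flat} to $w_j/V(w_j)^{1/\ps}$. Letting $j\to\infty$ and then $\zeta\to0$, we get $\liminf E(w_j)\ge v^{p/\ps}\psi(\bar a)$. We conclude by the continuity of $\psi$.
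\end{proof}

Define
\[
\Gamma(R,\sigma)=\sup\{|\xi'|:\ J(\xi+\xi')+J(\xi-\xi')\le2\sigma J(\xi)\text{ for some }|\xi|\le R\}.
\]
This is finite and nondecreasing in both variables. Since $J$ is strictly convex, $\Gamma(R,\sigma)\to0$ as $\sigma\searrow1$. In Appendix~B we prove

\begin{lemma}\label{corr}
Let $f$ be smooth, with $|\nabla f|\le R$, and let $\sigma>1$. There are smooth functions $f_j\to f$ with roughness $\sigma$ such that $\|f_j-f\|_{C^1}\le2\Gamma(R,\sigma)$.
\end{lemma}

\subsection*{The weighted problem}
For $\theta\ge1$, $T\in I$ and $0\le u\in W^{1,p}(\Om_f)$, let
\[
\F_{f,\theta}(u,T)=E(u)+\Psi\big(1-V(u),\,T^\pz-\theta A(u)\big),\qquad m_{f,\theta}(T)=\inf_u\F_{f,\theta}(u,T).
\]
Testing with $u=0$ gives $m_{f,\theta}(T)\le\psi(T^\pz)<S^p$.

\begin{lemma}\label{range}
Let $u$ minimize $\F_{f,\theta}(\cdot,T)$, and put $\hat v=1-V(u)$ and $\hat a=T^\pz-\theta A(u)$. If $\hat v>0$, then
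\[
0<\hat a\le a_0\hat v^{\frac{n-1}n}.
\]
\end{lemma}

\begin{proof}
Write $\F=\F_{f,\theta}(\cdot,T)$. If $\hat a=0$, then for small $s>0$ Lemma~\ref{half}(a) gives
\[
\F((1-s)u)\le E(u)+(\hat v+Cs)^{p/\ps}\psi(sT^\pz)<\F(u),
\]
which is impossible.

If $\hat a>a_0\hat v^{\frac{n-1}n}$, then $\F(w)=E(w)+\psi(a_0)(1-V(w))^{p/\ps}$ for $w$ near $u$. When $u\ne0$, the function $s\mapsto\F(s^{1/\ps}u)$ is strictly concave near $1$. When $u=0$, a small positive constant lowers $\F$. In neither case is $u$ a minimizer.
\end{proof}

Fix $c\in(0,1)$ such that $S^pc^{p/\ps}>\max_{T\in I}\psi(T^\pz)$. For $M\in(0,\infty]$ define the gap
\[
\Delta_M(f,\theta)=\inf\big\{\F_{f,\theta}(u,T)-m_{f,\theta}(T):\ T\in I,\ V(u\wedge M)\ge c\big\},
\]
with $\inf\emptyset=+\infty$. Note that $\Delta_M\ge\Delta_\infty$.

On the ball $\Om_0=B$, finiteness of $\F_{0,\theta}(u,T)$ forces $A(u)\le T^\pz/\theta$. If also $V(u)\ge c$, then (C) gives $E(u)\ge S^pc^{p/\ps}-o(1)$ as $\theta\to\infty$. So we can fix $\theta_0>1$ with
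\begin{equation}\label{start}
\Delta_\infty(0,\theta_0)>0.
\end{equation}
The next result says that the gaps survive a corrugation.

\begin{proposition}\label{step}
Let $\Delta_\infty(f,\theta)>0$ and $1<\theta'<\theta$. Suppose that $f_j\to f$ with roughness $\theta/\theta'$. Then
\begin{enumerate}
\item[(a)] $\liminf\Delta_M(f_j,\theta')\ge\Delta_M(f,\theta)$ for every finite $M$;
\item[(b)] $\liminf\Delta_\infty(f_j,\theta')>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_j\to T$ in $I$. Since $\Psi$ is continuous on $[0,\infty)^2$, we can compute $m_{f,\theta}(T)$ using Lipschitz functions on $\R^n$ with $V(u)<1$ and $\theta A(u)<T^\pz$ on $\Om_f$. Restricting such functions to $\Om_{f_j}$ gives
\begin{equation}\label{upper}
\limsup m_{f_j,\theta'}(T_j)\le m_{f,\theta}(T).
\end{equation}

Now suppose that $\F_{f_j,\theta'}(u_j,T_j)$ is bounded. Take a subsequence and $u$, $v$, $a$ as in Lemma~\ref{lsc}. The numbers
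\[
v'=1-V(u)-v,\qquad a'=T^\pz-\theta A(u)-\theta'a
\]
are nonnegative. By Lemma~\ref{half}(d) and the monotonicity of $\Psi$,
\begin{equation}\label{chain}
\begin{split}
\lim\F_{f_j,\theta'}(u_j,T_j)&\ge E(u)+\Psi(v,a)+\Psi(v',a')\\
&\ge E(u)+\Psi(v+v',a+a')\\
&\ge E(u)+\Psi(v+v',\theta'a+a')=\F_{f,\theta}(u,T).
\end{split}
\end{equation}
For finite $M$, the condition $V(u_j\wedge M)\ge c$ passes to the limit. So \eqref{upper} and \eqref{chain} prove (a).

Suppose that (b) fails. Along a subsequence we then find $u_j$ and $T_j\to T$ with
\[
V(u_j)\ge c,\qquad\F_{f_j,\theta'}(u_j,T_j)-m_{f_j,\theta'}(T_j)\to0.
\]
By \eqref{upper}, the limit $u$ minimizes $\F_{f,\theta}(\cdot,T)$, and equality holds throughout \eqref{chain}. As $\Delta_\infty(f,\theta)>0$, we have $V(u)<c$, and so $v>0$. Strict subadditivity now gives $v'=0$.

Thus $\Psi(v,a)=\Psi(v,\hat a)$, where $v=1-V(u)$ and $\hat a=\theta'a+a'=T^\pz-\theta A(u)$. Lemma~\ref{range} shows that $0<\hat a\le a_0v^{\frac{n-1}n}$. Since $\theta'>1$, we have $a<\hat a$. This contradicts the strict monotonicity in Lemma~\ref{half}(a).
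\end{proof}

\begin{proof}[Proof of (ii) of Theorem~\ref{thm}]
\emph{The domain.} Let $R=2\Gamma(0,\theta_0)+1$. Choose $\theta_0>\theta_1>\theta_2>\cdots$, converging to $1$, with $\sum_{k\ge1}2\Gamma(R,\theta_k)\le1$. Starting from $f_0=0$ and \eqref{start}, we construct smooth functions $f_k$ and numbers $\eps_k>0$ such that
\begin{equation}\label{induct}
\Delta_\infty(f_k,\theta_k)>0,\qquad\Delta_i(f_k,\theta_k)>\eps_i\quad\text{for }1\le i\le k.
\end{equation}

Given $f_k$, apply Lemma~\ref{corr} with $\sigma=\theta_k/\theta_{k+1}$, and let $f_{k+1}$ be a sufficiently late term of the resulting sequence. By Proposition~\ref{step}, the finitely many strict inequalities \eqref{induct} remain true for $(f_{k+1},\theta_{k+1})$. Then take $0<\eps_{k+1}<\Delta_\infty(f_{k+1},\theta_{k+1})$.

We have $\|f_1\|_{C^1}\le R-1$. By induction, $\|f_k\|_{C^1}\le R$ and $\|f_{k+1}-f_k\|_{C^1}\le2\Gamma(R,\theta_k)$ for $k\ge1$. So $f_k$ converges in $C^1$ to some $f$. We take $\Om=\Om_f$.

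\emph{Passing to the limit.} Fix $T\in I$. The maps $x\mapsto e^{(f-f_k)(x/|x|)}x$ from $\Om_{f_k}$ to $\Om$ have derivatives that converge uniformly to the identity. Composition with these maps, or with their inverses, changes $E$, $V$ and $A$ by factors $1+o(1)$, uniformly in the function. After a further multiplication by suitable constants $t_k\nearrow1$, it increases neither the volume nor the weighted trace.

Since $\Psi$ is uniformly continuous on $[0,1]\times[0,T^\pz]$, it follows that
\[
m_{f_k,\theta_k}(T)\to m_{f,1}(T).
\]
It also follows that every $u$ with $\F_{f,1}(u,T)<\infty$ yields functions $u_k$ on $\Om_{f_k}$ such that
\[
\F_{f_k,\theta_k}(u_k,T)\to\F_{f,1}(u,T),\qquad V(u_k\wedge i)\to V(u\wedge i)\quad\text{for each }i.
\]
If $V(u)>c$, choose $i$ with $V(u\wedge i)>c$. Then \eqref{induct} gives $\F_{f,1}(u,T)\ge m_{f,1}(T)+\eps_i$. Therefore
\begin{equation}\label{final}
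\text{every minimizer $u$ of $\F_{f,1}(\cdot,T)$ satisfies }V(u)\le c.
\end{equation}

\emph{Return to $\Phi_\Om$.} The functional $\F_{f,1}(\cdot,T)$ has a minimizer $u$. This follows from Lemma~\ref{lsc} for the constant sequence, together with Lemma~\ref{half}(d), as in \eqref{chain}. By \eqref{final}, Lemma~\ref{range} and Lemma~\ref{half}(b), the triple $(u,\hat v,\hat a)$ is admissible in (B) and $\Pi(\hat v,\hat a)=\Psi(\hat v,\hat a)$. Hence $\Phi_\Om(T)^p\le m_{f,1}(T)$.

Finally, let $(w,v,a)$ be any generalized minimizer. Since $\Psi\le\Pi$,
\[
\F_{f,1}(|w|,T)\le\Phi_\Om(T)^p\le m_{f,1}(T).
\]
So $|w|$ minimizes $\F_{f,1}(\cdot,T)$, and \eqref{final} gives $v\ge1-c$.
\end{proof}

\section{Generalized minimizers on the limit domain}

Let $T_0=a_0^{1/\pz}$ be the trace norm of the normalized bubble centered on $\partial H$. For $T>T_0$, the loss of compactness is only partial.

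\begin{proposition}
Let $\Om$ be the domain constructed in Section~4, and let $T\in I$ with $T>T_0$. Then every generalized minimizer $(u,v,a)$ has both $v>0$ and $u\ne0$.
\end{proposition}

\begin{proof}
We have just seen that $v>0$ and that $|u|$ minimizes $\F_{f,1}(\cdot,T)$. If $u=0$, then Lemma~\ref{range} gives $T^\pz\le a_0$.
\end{proof}

Each difference $f_{k+1}-f_k$ can be made as small as we wish in the uniform norm. So $\partial\Om$ can be taken arbitrarily close to the unit sphere in the Hausdorff distance.

The compact set $I$ cannot be replaced by $(0,\infty)$, because on any bounded $C^1$ domain a constant function is a minimizer for one value of $T$. The optimal modulus of continuity of the normal for assertion (i) remains open.

\appendix

\section{The problem in the half-space}

Here we prove Lemma~\ref{half}. The function $a(t)=A_H(U^t)$ is continuous on $[0,\infty)$. It decreases strictly from $a_0$ to $0$, because before normalization the trace decreases and the volume increases with $t$.

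Put $\beta_t=t/(\pz Y_t)$. By \eqref{transport} and its equality case, for $t\ge0$,
\begin{equation}\label{tangent}
E_H(u)^{1/p}+\beta_tA_H(u)\ge E_H(U^t)^{1/p}+\beta_ta(t)\qquad\text{if }V_H(u)=1.
\end{equation}
Hence $\psi(a(t))=E_H(U^t)=\Pi(1,a(t))$, which gives (b) by homogeneity. The case $t=0$ shows that $\psi$ is constant on $[a_0,\infty)$.

As $t\to\infty$, we have $E_H(U^t)\to S^p=\psi(0)$, so $\psi$ is continuous. Also $Y_t$ stays bounded, so $\beta_t\to\infty$. By \eqref{tangent},
\[
\psi(a')^{1/p}\ge\psi(a(t))^{1/p}+\beta_t\big(a(t)-a'\big).
\]
This gives the strict monotonicity and, for $a'=0$, the infinite slope at the origin. So (a) holds.

To prove (c), choose $t$ with $a(t)=\min\{a,a_0\}$. Let $\phi=\psi(a)^{1/p}$ and $b=p\phi^{p-1}\beta_t$. The homogeneous form of \eqref{tangent} is
\[
E^{1/p}V^{1/p'}+\beta_tA\ge(\phi+\beta_ta)V^{\frac{n-1}n}.
\]
By Young's inequality, $p\phi^{p-1}E^{1/p}V^{1/p'}\le E+(p-1)\phi^pV$. Thus, for $V\le1$,
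\[
E+bA\ge(p\phi^p+ba)V^{\frac{n-1}n}-(p-1)\phi^pV\ge\Lambda V^{\frac{n-1}n}.
\]

In (d) we may assume that $v+v'=1$. If $a+a'=0$, the claim follows from $\Psi(v,0)=S^pv^{p/\ps}$. Otherwise we use (c) with the parameter $a+a'$, and obtain
\[
\Psi(v,a)+\Psi(v',a')+b(a+a')\ge\Lambda\big(v^{\frac{n-1}n}+v'^{\frac{n-1}n}\big)\ge\psi(a+a')+b(a+a').
\]
The last inequality is strict when $v,v'>0$. \qed

\section{The corrugations}

Here we prove Lemma~\ref{corr}. We first construct a profile whose slope is close to $\pm1$ at most points, although it is almost affine at every scale.

\begin{lemma}\label{profile}
For $0<\eta\le\frac12$ there is a trigonometric polynomial $g$ such that
\[
|g'|\le1,\qquad|g|\le4\eta,\qquad\int_0^{2\pi}(1-g'^2)^2\le\eta,
\]
and such that on every interval $[s-r,s+r]$ it differs from an affine function by at most $6\eta r$.
\end{lemma}

\begin{proof}
Let $\mu_0=0$ and define
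\[
\mu_k=\mu_{k-1}+\eta(1-\mu_{k-1}^2)\cos(\lambda_ks),\qquad d_k(s)=\int_0^s(\mu_k-\mu_{k-1}).
\]
By induction $|\mu_k|\le1$. We choose positive integers $\lambda_k$ with $\lambda_k>4\deg\mu_{k-1}$ and $\lambda_{k+1}\ge2\lambda_k$, so large that
\[
|d_k|\le2\eta/\lambda_k,\qquad|d_k''|\le2\eta\lambda_k.
\]
The first bound is obtained by integrating by parts twice. Each $d_k$ is a trigonometric polynomial, and by orthogonality
\[
\int_0^{2\pi}\mu_k^2=\int_0^{2\pi}\mu_{k-1}^2+\frac{\eta^2}2\int_0^{2\pi}(1-\mu_{k-1}^2)^2.
\]
The left side is bounded, so $\int_0^{2\pi}(1-\mu_K^2)^2\le\eta$ for some $K$.

Take $g=d_1+\dots+d_K$. Then $g'=\mu_K$ and $|g|\le4\eta$. On $[s-r,s+r]$, replace $d_k$ by its tangent line at $s$ if $\lambda_kr\le1$, and by $0$ otherwise. The total error is at most
\[
\sum_{\lambda_kr\le1}\eta\lambda_kr^2+\sum_{\lambda_kr>1}\frac{2\eta}{\lambda_k}\le6\eta r.\qedhere
\]
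\end{proof}

\begin{proof}[Proof of Lemma~\ref{corr}]
Let $\tau=\nabla\omega_1$ be the gradient of the first coordinate on $\mathbb S^{n-1}$. It vanishes only at $\pm e_1$. Away from these points, the equation
\[
J(\nabla f+q\tau)+J(\nabla f-q\tau)=2\sigma J(\nabla f)
\]
defines a smooth function $q>0$, and $|q\tau|\le\Gamma(R,\sigma)$. Let $q_j=\chi_jq$, where the smooth cutoffs $0\le\chi_j\le1$ vanish near $\pm e_1$ and tend to $1$ elsewhere. Set
\[
h_j=q_j\,g_j(\omega_1),\qquad f_j=f+h_j.
\]
Here $g_j$ is given by Lemma~\ref{profile}, with a parameter $\eta_j\to0$ that is chosen after $q_j$.

If $\eta_j$ is small enough, then $h_j\to0$ and $\nabla h_j-g_j'(\omega_1)q_j\tau\to0$ uniformly. This gives the $C^1$ bound, once finitely many terms are discarded.

\emph{The area.} We have $|g_j'(\omega_1)|\to1$ in measure. Therefore, up to an error that tends to $0$ in $L^1$, the function $J(\nabla f_j)$ equals
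\[
\frac{J(\nabla f+q\tau)+J(\nabla f-q\tau)}2+\frac{J(\nabla f+q\tau)-J(\nabla f-q\tau)}2\,g_j'(\omega_1).
\]
Since $g_j\to0$ uniformly, $g_j'(\omega_1)\to0$ weakly$^*$. Thus $J(\nabla f_j)\to\sigma J(\nabla f)$ weakly$^*$.

\emph{The flatness.} Extend $f$, $q_j$, $h_j$ and $\omega_1$ to be homogeneous of degree $0$. All the boundaries $\partial\Om_{f_j}$ lie in a fixed compact annulus. Let $x\in\partial\Om_{f_j}$ and $r\le|x|/2$. Below, $C_j$ depends on $q_j$ but not on $\eta_j$.

If $r\ge\sqrt{\eta_j}$, then $|h_j|\le C_j\sqrt{\eta_j}\,r$. If $r<\sqrt{\eta_j}$, then for $y\in B_r(x)$
\[
\big|h_j(y)-q_j(x)\,g_j\big(\omega_1(x)+\nabla\omega_1(x)\cdot(y-x)\big)\big|\le C_j(\eta_jr+r^2),
\]
and Lemma~\ref{profile} applies to the second term on the left. In both cases, $h_j$ differs on $B_r(x)$ by at most $C_j\sqrt{\eta_j}\,r$ from an affine function whose gradient is orthogonal to $x$. We require $C_j\sqrt{\eta_j}\le1/j$.

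Near $x$, the domain $\Om_{f_j}$ is the set where $\log|y|-f_j(y)<0$, and this function vanishes at $x$. By the above, there is a vector $\xi$ with $\xi\cdot x=1$ such that
\[
\big|\log|y|-f_j(y)-\xi\cdot(y-x)\big|\le C(r^2+r/j)\qquad\text{on }B_r(x),
\]
with $C$ independent of $j$. Since $|\xi|\ge1/|x|$, the domain $\Om_{f_j}$ is $(C(r_0+1/j),r_0)$-flat for all small $r_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Adimurthi and G.~Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear Analysis, a tribute in honour of G.~Prodi, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem{AD} G.~Alberti and A.~DeSimone, \emph{Wetting of rough surfaces: a homogenization approach}, Proc. R. Soc. A \textbf{461} (2005), 79--97.

\bibitem{CRS} L.~Caffarelli, J.-M.~Roquejoffre and O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

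\bibitem{CL} E.A.~Carlen and M.~Loss, \emph{On the minimization of symmetric functionals}, Rev. Math. Phys. \textbf{6} (1994), 1011--1032.

\bibitem{Ch} P.~Cherrier, \emph{Meilleures constantes dans des inégalités relatives aux espaces de Sobolev}, Bull. Sci. Math. \textbf{108} (1984), 225--262.

\bibitem{K} J.-P.~Kahane, \emph{Trois notes sur les ensembles parfaits linéaires}, Enseign. Math. \textbf{15} (1969), 185--192.

\bibitem{Ku} N.H.~Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{MN} F.~Maggi and R.~Neumayer, \emph{A bridge between Sobolev and Escobar inequalities and beyond}, J. Funct. Anal. \textbf{273} (2017), 2070--2106.

\bibitem{MNT} F.~Maggi, R.~Neumayer and I.~Tomasetti, \emph{Rigidity theorems for best Sobolev inequalities}, Adv. Math. \textbf{434} (2023); arXiv:2206.12386.

\bibitem{MV} F.~Maggi and C.~Villani, \emph{Balls have the worst best Sobolev inequalities}, J. Geom. Anal. \textbf{15} (2005), 83--121.

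\bibitem{N} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{W} X.J.~Wang, \emph{Neumann problems of semilinear elliptic equations involving critical Sobolev exponents}, J. Differential Equations \textbf{93} (1991), 283--310.

\end{thebibliography}

\end{document}
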